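\documentclass[11pt,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,fullpage}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bth}{\boldsymbol{\theta}}

\begin{document}

\title{A short derivation of the spectral expansion for a multi-allelic Wright-Fisher diffusion with general diploid selection}
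\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The transition density of the Wright-Fisher diffusion describes how allele frequencies change under drift, mutation and selection. For any number of alleles, with parent-independent mutation and general diploid selection, Steinr\"ucken, Wang and Song reduced its spectral expansion to the eigenvalue problem of an explicit sparse matrix. The longest part of their proof derives a recurrence for multivariate Jacobi polynomials from projection integrals, through a case analysis with eighteen coefficient formulas. In this paper, the recurrence is obtained without integration, by rewriting a product one factor at a time with two bidiagonal matrices. Combined with a degree argument and one use of the product rule, this gives a short, self-contained proof of their theorem, with the same matrix and the same range of parameters. The proof also shows that the eigenfunctions are complete and that every square-summable solution of the matrix problem yields one.
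\end{abstract}

\section{Introduction}

Many calculations in population genetics, such as the likelihood of a time series of allele frequencies, require the transition density function (TDF) of the Wright-Fisher diffusion. When the diffusion is reversible, the TDF can be expanded in the eigenfunctions of the generator, and the task is to find those eigenfunctions.

Under neutrality and parent-independent mutation (PIM), they are orthogonal polynomials, as shown by \citet{Shimakura1977} and \citet{Griffiths1979}. \citet{Baxter2007} recovered them by separating variables. For models with selection, \citet{Barbour2000} expressed the TDF through a dual process whose rates involve moments of the stationary distribution. Recently, \citet{Sant2026} found a dual with explicit rates in the case of genic selection. These duality methods produce mixture representations rather than eigenfunctions.

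\citet{Song2012} treated two alleles under diploid selection by expanding the eigenfunctions in exponentially tilted Jacobi polynomials. \citet{SWS}, henceforth SWS, extended the method to $K$ alleles. Their main result (Theorem~6 in the arXiv version, whose numbering we cite) states that the expansion coefficients are left eigenvectors of an explicit sparse matrix. We know of no proof other than theirs. Its main burden is to find the matrices that represent multiplication by an allele frequency.

Such matrices have since been studied in low dimensions. \citet{Marriaga2016} derived them for a class of bivariate polynomials from relations between adjacent univariate families. \citet{Olver2019} factored them, on the interval and the triangle, into two sparse operators that shift the parameters of the weight. \citet{Aktas2019} obtained related recurrences in three variables. The factorization of \citeauthor{Olver2019} is the closest precedent for our argument.

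The goal of this paper is a simpler proof of the theorem of SWS. The central observation is that multiplying one factor of a multivariate Jacobi polynomial by $1-\xi$ lets us shift its parameter by $-1$, $0$ or $1$, as we choose. Whichever shift we choose, the next factor again needs a shift of at most one. The recurrence therefore propagates like a carry in addition, for any $K$, and no auxiliary multivariate families are needed. The other long calculations of SWS are replaced by standard arguments, which we credit where they occur.

The paper proceeds as follows. Section~\ref{sec:background} sets up the model and reviews the original proof. Section~\ref{sec:neutral} states three lemmas on the neutral model, which are proved in Appendix~\ref{app:proofs}. Section~\ref{sec:selection} proves the theorem, whose constants are computed in Appendix~\ref{app:q}. Section~\ref{sec:convergence}, which the proof does not use, records two consequences, and Section~\ref{sec:discussion} compares the two proofs.

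\section{Background}\label{sec:background}

\subsection{The Wright-Fisher diffusion}

Fix $K\ge2$, mutation rates $\theta_1,\dots,\theta_K>0$ with sum $|\bth|$, and a real symmetric $K\times K$ matrix $(\sigma_{i,j})$ of selection coefficients with $\sigma_{K,K}=0$. The state space is
\[
\Delta=\{\bx\in\R_{\ge0}^K: x_1+\dots+x_K=1\},
\]
with the measure $d\bx=dx_1\cdots dx_{K-1}$. The marginal and mean fitnesses are $\sigma_i(\bx)=\sum_j\sigma_{i,j}x_j$ and $\bar\sigma(\bx)=\sum_ix_i\sigma_i(\bx)$. The neutral and full generators act on $C^2(\Delta)$ by
\begin{equation}\label{eq:gen}
\LL_0=\frac12\sum_{i,j=1}^Kx_i(\delta_{i,j}-x_j)\partial_i\partial_j+\frac12\sum_{i=1}^K(\theta_i-|\bth|x_i)\partial_i,
\qquad
\LL=\LL_0+\sum_{i=1}^Kx_i(\sigma_i-\bar\sigma)\partial_i .
\end{equation}
Put $\partial_{ij}=\partial_i-\partial_j$. Since $\sum_ix_i=1$, comparing coefficients gives
\begin{equation}\label{eq:pairs}
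2\LL=\sum_{i<j}\Big\{x_ix_j\partial_{ij}^2+\big[\theta_ix_j-\theta_jx_i+2x_ix_j(\sigma_i-\sigma_j)\big]\partial_{ij}\Big\}.
\end{equation}
Only derivatives tangent to $\Delta$ appear, so \eqref{eq:gen} may be applied to any extension of a function off $\Delta$. An extension that does not depend on $x_K$ gives the form in $K-1$ variables used by SWS.

\subsection{Symmetry and the spectral representation}\label{sec:spectral}

Define the weights
\[
\Pi_0(\bx)=\prod_{i=1}^Kx_i^{\theta_i-1},\qquad \Pi(\bx)=e^{\bar\sigma(\bx)}\Pi_0(\bx),
\]
and write $\langle\cdot,\cdot\rangle_{\Pi_0}$ and $\langle\cdot,\cdot\rangle_\Pi$ for the inner products of $L^2(\Pi_0)$ and $L^2(\Pi)$. The $(i,j)$ term of \eqref{eq:pairs}, applied to $f$, equals $\Pi^{-1}\partial_{ij}(x_ix_j\Pi\,\partial_{ij}f)$. On each chord through the interior of $\Delta$ in the direction of $\partial_{ij}$, the function $x_ix_j\Pi$ is absolutely continuous and vanishes at both ends. Integration by parts along these chords gives
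\begin{equation}\label{eq:sym}
\langle\LL f,h\rangle_\Pi=-\frac12\sum_{i<j}\int_\Delta x_ix_j\,(\partial_{ij}f)(\partial_{ij}h)\,\Pi\,d\bx,\qquad f,h\in C^2(\Delta).
\end{equation}
Thus $\LL$ is symmetric and non-positive in $L^2(\Pi)$, and so is $\LL_0$ in $L^2(\Pi_0)$. This pairwise form is well known in the neutral case \citep[see][]{Braess2000}.

Eigenfunctions of $\LL$ will mean eigenfunctions of its closure in $L^2(\Pi)$. These include all eigenfunctions in $C^2(\Delta)$, and Section~\ref{sec:convergence} shows that there are no others. An orthogonal basis with $\LL B_n=-\Lambda_nB_n$ is the input to the spectral representation of the TDF,
\[
p(t;\bx,\by)=\sum_{n\ge0}e^{-\Lambda_nt}\,\frac{B_n(\bx)B_n(\by)}{\langle B_n,B_n\rangle_\Pi}\,\Pi(\by).
\]

We need one standard fact from operator theory. Let $D$ be diagonal in an orthogonal basis, with non-negative entries tending to infinity, and give it its maximal domain. Let $A$ be bounded and symmetric. Then $D+A$ is self-adjoint on the same domain, finite combinations of basis vectors form a core, and $D+A$ has an orthogonal eigenbasis with eigenvalues tending to infinity. Indeed, truncations of a vector in the domain converge in the graph norm. Moreover, for $c>\|A\|$ the operator
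\[
(D+A+c)^{-1}=(D+c)^{-1}\big[\Id+A(D+c)^{-1}\big]^{-1}
\]
is compact and symmetric, so the spectral theorem for compact operators applies.

\subsection{Univariate Jacobi polynomials}

For $a,b>0$, let $R_n^{(a,b)}(\xi)=p_n^{(b-1,a-1)}(2\xi-1)$, where $p_n^{(\alpha,\beta)}$ is the classical Jacobi polynomial of degree $n$. These polynomials are orthogonal on $[0,1]$ for the weight $\xi^{a-1}(1-\xi)^{b-1}$. They satisfy the two-term relations \citep[22.7.18 and 22.7.15]{AS}
\begin{align}
R_n^{(a,b)}&=\frac{n+a+b-1}{2n+a+b-1}\,R_n^{(a,b+1)}-\frac{n+a-1}{2n+a+b-1}\,R_{n-1}^{(a,b+1)},\label{eq:up}\\
(1-\xi)\,R_n^{(a,b+1)}&=\frac{n+b}{2n+a+b}\,R_n^{(a,b)}-\frac{n+1}{2n+a+b}\,R_{n+1}^{(a,b)},\label{eq:down}
\end{align}
where \eqref{eq:up} is read as $R_0^{(a,b)}=R_0^{(a,b+1)}$ when $n=0$. We use nothing else about them.

Fix $a$, and let $\bR_b$ be the column vector $(R_n^{(a,b)})_{n\ge0}$. Write \eqref{eq:up} and \eqref{eq:down} as
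\[
\bR_b=U_b\bR_{b+1},\qquad(1-\xi)\bR_{b+1}=V_b\bR_b,
\]
so that $U_b$ is lower bidiagonal and $V_b$ is upper bidiagonal. Two steps can move $b$ up by two, leave it fixed, or (if $b>2$) move it down by two. The corresponding matrices are
\begin{equation}\label{eq:W}
W_1^{(a,b)}=U_bU_{b+1},\qquad W_0^{(a,b)}=U_bV_b,\qquad W_{-1}^{(a,b)}=V_{b-1}V_{b-2}.
\end{equation}
The middle one is the univariate factorization found in \citet{Olver2019}. Since $W_\varepsilon$ has $1+\varepsilon$ factors $U$ and $1-\varepsilon$ factors $V$, we have, for $\varepsilon\in\{-1,0,1\}$ with $b+2\varepsilon>0$,
\begin{equation}\label{eq:twostep}
(1-\xi)^{1-\varepsilon}\,\bR_b=W_\varepsilon^{(a,b)}\bR_{b+2\varepsilon},
\qquad
[W_\varepsilon^{(a,b)}]_{n,m}=0\ \text{ unless }\ |m-n+\varepsilon|\le1 .
\end{equation}

\subsection{A review of the original proof}\label{sec:review}

After establishing orthogonality of the multivariate Jacobi polynomials, SWS carry out three calculations. First, they project the product of a coordinate and a basis polynomial onto every other basis polynomial. This leads to four types of integrals, four tables $G,H,I,J$ with eighteen formulas in all, and a case analysis of the indices that can occur. Second, they transform $\LL_0$ to coordinates on a cube, following \citet{Baxter2007}, and find its eigenvalues from the Jacobi differential equation and a telescoping sum. Third, they apply $\LL$ to a tilted polynomial in $K-1$ coordinates and check that the first-order terms cancel. The theorem then follows by applying $\LL$ termwise to an infinite series, with discreteness of the spectrum taken from \citet{Epstein2013}.

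\section{The Neutral Case}\label{sec:neutral}

In this section, we describe the polynomial basis and the action on it of the coordinates and of $\LL_0$. All three lemmas are proved in Appendix~\ref{app:proofs}.

\subsection{Multivariate Jacobi polynomials}

For $1\le j\le K-1$, put $z_j=x_j+\dots+x_K$ and $\xi_j=x_j/z_j$. The map $\bx\mapsto(\xi_1,\dots,\xi_{K-1})$ is a bijection from the interior of $\Delta$ to the open unit cube, and
\begin{equation}\label{eq:stick}
z_i=\prod_{j<i}(1-\xi_j),\qquad x_i=\xi_i\prod_{j<i}(1-\xi_j).
\end{equation}
For $\bn,\bm\in\N_0^{K-1}$ and $0\le j\le K-1$, define the tail sums
\[
N_j=\sum_{k=j+1}^{K-1}n_k,\qquad M_j=\sum_{k=j+1}^{K-1}m_k,\qquad\Theta_j=\sum_{k=j+1}^{K}\theta_k,
\]
and write $|\bn|=n_1+\dots+n_{K-1}$. The basis is the one used by SWS.

\begin{definition}
For $\bn\in\N_0^{K-1}$, let
\[
P_\bn(\bx)=\prod_{j=1}^{K-1}\varphi^j_{n_j,N_j}(\xi_j),
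\qquad\text{where}\quad
\varphi^j_{n,N}(\xi)=(1-\xi)^NR_n^{(\theta_j,\Theta_j+2N)}(\xi).
\]
\end{definition}

The first lemma is classical \citep{Dunkl2001,Griffiths2011}, and we include the usual proof for completeness.

\begin{lemma}\label{lem:basis}
The functions $P_\bn$ form an orthogonal basis of $L^2(\Pi_0)$. Those with $|\bn|\le d$ span the polynomials in $x_1,\dots,x_{K-1}$ of degree at most $d$.
\end{lemma}

We write $C_\bn=\langle P_\bn,P_\bn\rangle_{\Pi_0}>0$. The values of these constants are not needed.

\subsection{The recurrence relation}

Given $\bn$ and $\bm$, put $\varepsilon_j=M_j-N_j$ and $b_j=\Theta_j+2N_j$. For $1\le i\le K-1$, define the matrix $\G_i$ by
\begin{equation}\label{eq:G}
[\G_i]_{\bn,\bm}=\big[\Id-W_0^{(\theta_i,b_i)}\big]_{n_i,m_i}\;\prod_{j=1}^{i-1}\big[W_{\varepsilon_j}^{(\theta_j,b_j)}\big]_{n_j,m_j}
\end{equation}
if $m_j=n_j$ for all $j>i$ and $|\varepsilon_j|\le1$ for all $0\le j<i$. All other entries are zero. Since $\varepsilon_0=|\bm|-|\bn|$, each row and each column has finitely many non-zero entries.

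\begin{lemma}\label{lem:rec}
For $1\le i\le K-1$ and $\bn\in\N_0^{K-1}$,
\[
x_iP_\bn=\sum_\bm[\G_i]_{\bn,\bm}P_\bm .
\]
\end{lemma}

\noindent\emph{Remark:} Coefficients in a basis are unique, so $\G_i$ is the matrix $\G_i^{\bth}$ of SWS. Their tables $G,H,I,J$ list the entries of $\Id-W_0$, $W_1$, $W_0$ and $W_{-1}$, respectively. The condition $M_i=N_i$ is derived in their proof, although their printed index set omits it. We never need to multiply out the products in \eqref{eq:W}.

\subsection{Eigenfunctions of the neutral generator}

The last lemma is the neutral result recalled in the Introduction. We prove it by the familiar argument for symmetric operators that do not raise degrees \citep[see][]{Bakry2013}.

\begin{lemma}\label{lem:neutral}
For $\bn\in\N_0^{K-1}$,
\[
\LL_0P_\bn=-\lambda_{|\bn|}P_\bn,\qquad\text{where}\quad\lambda_d=\tfrac12d(d-1+|\bth|).
\]
\end{lemma}

\section{The Case of General Diploid Selection}\label{sec:selection}

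Let $g=e^{\bar\sigma/2}$ and, following \citet{Song2012} and SWS, put $S_\bm=P_\bm/g$. Since $\Pi=g^2\Pi_0$, Lemma~\ref{lem:basis} shows that each $f\in L^2(\Pi)$ has a unique expansion
\begin{equation}\label{eq:expansion}
f=\sum_\bm u_\bm S_\bm,\qquad u_\bm=\langle gf,P_\bm\rangle_{\Pi_0}/C_\bm .
\end{equation}
The map $f\mapsto\bu$ is unitary from $L^2(\Pi)$ onto the space $\ell^2_C$ of row vectors with $\sum_\bm C_\bm u_\bm^2<\infty$.

Define the polynomial
\begin{equation}\label{eq:Q}
Q=\frac12\Big[\sum_{i=1}^K\big(x_i\sigma_i^2+\theta_i\sigma_i+x_i\sigma_{i,i}\big)-(1+|\bth|)\bar\sigma-\bar\sigma^2\Big]
=\sum_{\bi\in\mathcal I}q(\bi)\,x_{i_1}\cdots x_{i_L}.
\end{equation}
Here $\mathcal I$ is the set of tuples $\bi=(i_1,\dots,i_L)$ with $0\le L\le4$ and entries in $\{1,\dots,K-1\}$. The constants $q(\bi)$ come from eliminating $x_K$ and are listed in Appendix~\ref{app:q}. Write $\G_\bi=\G_{i_1}\cdots\G_{i_L}$, the empty product being the identity.

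\begin{theorem}\label{thm:main}
Let
\[
\bM=\operatorname{diag}\big(\lambda_{|\bm|}\big)+\sum_{\bi\in\mathcal I}q(\bi)\,\G_\bi .
\]
The space $L^2(\Pi)$ has an orthogonal basis of eigenfunctions $B_0,B_1,\dots$ of $\LL$, with eigenvalues $-\Lambda_n$ satisfying $0\le\Lambda_0\le\Lambda_1\le\dots\to\infty$. A non-zero function $B\in L^2(\Pi)$ is an eigenfunction with eigenvalue $-\Lambda$ if and only if $B=\sum_\bm u_\bm S_\bm$, where $\bu\in\ell^2_C$ solves
\begin{equation}\label{eq:eigen}
\bu\bM=\Lambda\bu .
\end{equation}
\end{theorem}

\noindent\emph{Remarks:}
\begin{enumerate}[i)]
\item The entry $[\bM]_{\bk,\bm}$ vanishes when $|\bk|$ and $|\bm|$ differ by more than four. Hence $\bM$ is sparse, and every component of $\bu\bM$ is a finite sum.
\item The proof shows that the closure of $\LL$ is self-adjoint. Every symmetric extension of $\LL$ therefore has the same closure, and the theorem does not depend on which one is called the generator.
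\end{enumerate}

The first step below is the standard ground-state transformation \citep[see][Section~1.15]{BGL}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In the $K$ variables of \eqref{eq:gen}, we have $\partial_ig=\sigma_ig$ and $\partial_i\partial_jg=(\sigma_{i,j}+\sigma_i\sigma_j)g$. Therefore
\[
\frac{2\LL_0g}{g}=\Big(\sum_ix_i\sigma_{i,i}-\bar\sigma\Big)+\Big(\sum_ix_i\sigma_i^2-\bar\sigma^2\Big)+\Big(\sum_i\theta_i\sigma_i-|\bth|\bar\sigma\Big)=2Q .
\]
Since $\sum_jx_i(\delta_{i,j}-x_j)\sigma_j=x_i(\sigma_i-\bar\sigma)$, the product rule gives, for $f\in C^2(\Delta)$,
\begin{equation}\label{eq:gauge}
\LL_0(gf)=g\LL_0f+g\sum_ix_i(\sigma_i-\bar\sigma)\partial_if+f\LL_0g=g\LL f+Qgf .
\end{equation}

Write $\bM=\bD+\bQ$ with $\bD=\operatorname{diag}(\lambda_{|\bm|})$. Repeated use of Lemma~\ref{lem:rec} gives $QP_\bk=\sum_\bm[\bQ]_{\bk,\bm}P_\bm$. So, for any $f\in L^2(\Pi)$ with coefficients $\bu$,
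\begin{equation}\label{eq:mult}
\langle Qgf,P_\bm\rangle_{\Pi_0}=\sum_\bk u_\bk\langle QP_\bk,P_\bm\rangle_{\Pi_0}=C_\bm(\bu\bQ)_\bm .
\end{equation}
If $f\in C^2(\Delta)$, then \eqref{eq:gauge}, the symmetry of $\LL_0$, Lemma~\ref{lem:neutral} and \eqref{eq:mult} yield
\begin{equation}\label{eq:matrix}
\langle-g\LL f,P_\bm\rangle_{\Pi_0}=\langle gf,-\LL_0P_\bm\rangle_{\Pi_0}+\langle Qgf,P_\bm\rangle_{\Pi_0}=C_\bm(\bu\bM)_\bm .
\end{equation}
Thus $-\LL f$ has coefficients $\bu\bM$. This already proves \eqref{eq:eigen} for every eigenfunction in $C^2(\Delta)$.

Now identify $L^2(\Pi)$ with $\ell^2_C$ through \eqref{eq:expansion}. By \eqref{eq:mult}, $\bQ$ is multiplication by the bounded real function $Q$. The fact in Section~\ref{sec:spectral} therefore shows that $\bM$ is self-adjoint on
\[
\{\bu\in\ell^2_C:\bu\bD\in\ell^2_C\}=\{\bu\in\ell^2_C:\bu\bM\in\ell^2_C\},
\]
and has an orthogonal eigenbasis with eigenvalues tending to infinity. This domain contains every solution of \eqref{eq:eigen} in $\ell^2_C$. By \eqref{eq:matrix}, $-\LL$ is the restriction of $\bM$ to $C^2(\Delta)$, which contains the core spanned by the $S_\bm$. Hence the closure of $-\LL$ is $\bM$. Its eigenvalues are non-negative by \eqref{eq:sym}.
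\end{proof}

\section{Convergence of the Expansion and of Its Truncations}\label{sec:convergence}

In practice, $\bM$ is truncated to the indices with $|\bm|\le d$. Let $\Lambda_0^{[d]}\le\Lambda_1^{[d]}\le\cdots$ be the eigenvalues of the truncated matrix. SWS observed numerically that these decrease to a limit. This behavior, and the regularity of the eigenfunctions, follow by standard arguments from the description of $\bM$ above.

\begin{proposition}
For each $n$, $\Lambda_n^{[d]}$ decreases to $\Lambda_n$ as $d\to\infty$, and the expansion \eqref{eq:expansion} of $B_n$ converges in $C^2(\Delta)$.
\end{proposition}

\begin{proof}
The truncated matrices are compressions of $\bM$ to increasing subspaces of $\ell^2_C$. By the min-max principle, $\Lambda_n^{[d]}$ is non-increasing in $d$ and at least $\Lambda_n$. The truncations of the first $n+1$ eigenvectors converge in the graph norm, so using their span as a test space gives $\lim_d\Lambda_n^{[d]}\le\Lambda_n$.

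Let $\bu$ be the coefficient vector of $B_n$, and let $\tau_d$ be the norm of its part with $|\bm|\ge d$. Restricting $\bu(\bD-\Lambda_n)=-\bu\bQ$ to these indices gives
\[
(\lambda_d-\Lambda_n)\,\tau_d\le\|Q\|_\infty\,\tau_{d-4}\qquad(d\ge4).
\]
Hence $\tau_d$ decays faster than any exponential. On the other hand, there is a constant $c$ such that $\|p\|_{C^2(\Delta)}\le c^{d+1}\|p\|_{\Pi_0}$ for all polynomials $p$ of degree at most $d$. To see this, fix a closed cube in the interior of $\Delta$, on which $\Pi_0$ has a positive lower bound. Expand $p$ in the orthonormal product Legendre polynomials of that cube, whose number and monomial coefficients grow at most exponentially in $d$. The two estimates show that $\sum_\bm u_\bm P_\bm$ converges absolutely in $C^2(\Delta)$, and we may divide by $g$.
\end{proof}

\section{Discussion}\label{sec:discussion}

We have proved the theorem of SWS for every $K$, all positive mutation rates and every diploid selection scheme, with explicit entries for $\bM$. The basis and the matrix are theirs, and so is the overall plan of reducing selection to multiplication by a polynomial.

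The simplification lies in removing the three calculations reviewed in Section~\ref{sec:review}. The projection integrals, the tables and the case analysis are replaced by repeated use of the single identity \eqref{eq:twostep}. The generator is never transformed to the cube, and the Jacobi differential equation, three-term recurrence and norms are not used. Selection enters only through the product rule \eqref{eq:gauge}. In addition, testing against a polynomial in \eqref{eq:matrix} avoids differentiating an infinite series, and no theory of degenerate elliptic operators is needed.

Like the original, the proof depends on reversibility. It does not address general mutation models or recombination.

\appendix

\section{Proofs of lemmas}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:basis}]
The Jacobian matrix of the substitution \eqref{eq:stick} is triangular with diagonal entries $z_j$, so
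\[
\Pi_0\,d\bx=\prod_{j=1}^{K-1}\xi_j^{\theta_j-1}(1-\xi_j)^{\Theta_j-1}\,d\xi_j .
\]
Hence $\langle P_\bn,P_\bm\rangle_{\Pi_0}$ is a product of univariate integrals. If $\bn\ne\bm$, take the largest $j$ with $n_j\ne m_j$. Then $N_j=M_j$, and the $j$-th integral vanishes by orthogonality of the family $R^{(\theta_j,\Theta_j+2N_j)}$.

By \eqref{eq:stick}, $\prod_j(1-\xi_j)^{N_j}=\prod_jz_j^{n_j}$. Therefore
\[
P_\bn=\prod_{j=1}^{K-1}z_j^{n_j}R_{n_j}^{(\theta_j,\Theta_j+2N_j)}(x_j/z_j)
\]
is a non-zero polynomial of degree at most $|\bn|$. The $P_\bn$ with $|\bn|\le d$ are linearly independent and as numerous as the monomials of degree at most $d$, so they span the same space. Finally, polynomials are dense in $L^2(\Pi_0)$ by the Weierstrass theorem.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rec}]
Take $a=\theta_j$ and $b=b_j$ in \eqref{eq:twostep}, and multiply by $(1-\xi)^{N_j+\varepsilon}$. For any $\varepsilon\in\{-1,0,1\}$ with $N_j+\varepsilon\ge0$, this gives
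\begin{equation}\label{eq:carry}
(1-\xi)\,\varphi^j_{n_j,N_j}=\sum_{m_j\,:\;|m_j-n_j+\varepsilon|\le1}\big[W_\varepsilon^{(\theta_j,b_j)}\big]_{n_j,m_j}\,\varphi^j_{m_j,N_j+\varepsilon}.
\end{equation}
By \eqref{eq:stick},
\[
x_iP_\bn=\prod_{j<i}\big[(1-\xi_j)\varphi^j_{n_j,N_j}\big]\cdot\big[\xi_i\,\varphi^i_{n_i,N_i}\big]\cdot\prod_{j>i}\varphi^j_{n_j,N_j}.
\]
We expand the factors from right to left. Those with $j>i$ are left alone, so $m_j=n_j$ there and $M_i=N_i$. For $j=i$, write $\xi_i=1-(1-\xi_i)$ and use \eqref{eq:carry} with $\varepsilon=0$. This produces the functions $\varphi^i_{m_i,M_i}$ with $|\varepsilon_{i-1}|=|m_i-n_i|\le1$.

On reaching a factor $j<i$, each term already has fixed values of $m_{j+1},\dots,m_{K-1}$, with $|\varepsilon_j|\le1$ and $N_j+\varepsilon_j=M_j\ge0$. In that term, use \eqref{eq:carry} with $\varepsilon=\varepsilon_j$. This produces the functions $\varphi^j_{m_j,M_j}$ with
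\[
|\varepsilon_{j-1}|=|m_j-n_j+\varepsilon_j|\le1,
\]
so the process can continue. After $j=1$, each term is $\prod_j\varphi^j_{m_j,M_j}=P_\bm$, multiplied by the coefficient \eqref{eq:G}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:neutral}]
Let $d=|\bn|$. On a monomial of degree $d$ in $x_1,\dots,x_{K-1}$, the operators $\sum_{i,j}x_ix_j\partial_i\partial_j$ and $\sum_ix_i\partial_i$ act as the scalars $d(d-1)$ and $d$. The remaining terms of $\LL_0$ lower the degree. Hence $\LL_0+\lambda_d$ maps polynomials of degree at most $d$ to polynomials of degree less than $d$, and these are orthogonal to $P_\bn$ by Lemma~\ref{lem:basis}. By the symmetry \eqref{eq:sym},
\[
\|(\LL_0+\lambda_d)P_\bn\|_{\Pi_0}^2=\big\langle P_\bn,(\LL_0+\lambda_d)^2P_\bn\big\rangle_{\Pi_0}=0.\qedhere
\]
\end{proof}

\section{Coefficients of the polynomial $Q$}\label{app:q}

Put $s_i=\sigma_{i,K}$, $a_{i,j}=\sigma_{i,j}-s_i$ and $t_{i,j}=\sigma_{i,j}-2s_j$, so that $s_K=0$ and $a_{K,j}=s_j$. Eliminating $x_K$ gives
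\begin{gather*}
\sigma_i=s_i+\sum_{j<K}a_{i,j}x_j,\qquad
\bar\sigma=2\sum_{i<K}s_ix_i+\sum_{i,j<K}t_{i,j}x_ix_j,\\
\sum_{i=1}^Kx_i\sigma_i^2=\sigma_K^2+\sum_{i<K}x_i(\sigma_i^2-\sigma_K^2).
\end{gather*}
Substituting into \eqref{eq:Q} and collecting terms by degree, we obtain
\begin{align*}
2q(\varnothing)&=\sum_{r=1}^K\theta_rs_r,\\
2q(i)&=s_i^2+\sum_{r=1}^K\theta_ra_{r,i}+\sigma_{i,i}-2(1+|\bth|)s_i,\\
2q(i,j)&=2s_ia_{i,j}-3s_is_j-(1+|\bth|)t_{i,j},\\
2q(i,j,k)&=a_{i,j}a_{i,k}-s_js_k-4s_it_{j,k},\\
2q(i,j,k,l)&=-t_{i,j}t_{k,l}.
\end{align*}
These agree with Appendix~C of SWS, once the misprint $\sigma_{t,K}$ there is read as $\sigma_{j,K}$.

\end{document}
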